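\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

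\title[The Sharp Scaling Law for $T_3$ Structures and Tartar Squares]{The Sharp Scaling Law for Singularly Perturbed $T_3$ Structures and Tartar Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimal energy of the singularly perturbed $T_3$ problem for the divergence operator up to multiplicative constants. For the configuration studied by Rai\c{t}\u{a}, R\"uland and Tissot it is $|\log\epsilon|^{1/2}\exp(-2\sqrt{(\log 2)|\log\epsilon|})$. More generally, we prove the law $|\log\epsilon|^{1/2}\exp(-\sqrt{2p\kappa|\log\epsilon|})$, with an explicit $\kappa$, for every $T_3$ structure in three dimensions, every bounded Lipschitz domain and every elastic exponent $p\in(1,\infty)$. The same law holds for the Tartar square, which closes the gap between the recent upper and lower bounds of Machill. For $p=1$ the exponential factor remains correct, but the prefactor does not. The lower bounds follow from an optimal rigidity estimate, which we prove by tracking a Bellman function along the heat flow.
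\end{abstract}

\maketitle

\section{Introduction}

A finite set of pairwise incompatible states may be rigid for exact solutions of a differential inclusion and still admit nontrivial approximate solutions. For the gradient, the basic example is the Tartar square \cite{T93,AH86}. For the divergence three states suffice, and they then form a $T_3$ structure \cite{GN04,PP04,PS09}. In both cases the approximate solutions are laminates of unbounded order. Adding a small surface energy, as in the work of Kohn and M\"uller \cite{KM94}, assigns a cost to this complexity. The purpose of this article is to find that cost.

\subsection{On scaling bounds for laminates of infinite order}

Let $\epsilon$ be the weight of the surface energy. For the Tartar square, upper bounds of the form $\exp(-c|\log\epsilon|^{1/2})$ go back to Winter \cite{W97} and Chipot \cite{C99}. R\"uland and Tribuzio \cite{RT22} obtained a nearly matching lower bound by a bootstrap argument in Fourier space. Rai\c{t}\u{a}, R\"uland and Tissot \cite[Theorem 2]{RRT23} treated the divergence operator with the wells
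\begin{equation}\label{eq:wells}
A_1=0,\qquad A_2=\diag(-\tfrac12,\tfrac23,3),\qquad A_3=\mathrm{Id}.
\end{equation}
For the quadratic elastic energy on the unit cube and each $\nu\in(0,\frac12)$, they bounded the minimal energy $\cE_\epsilon$ by
\begin{equation}\label{eq:old}
C^{-1}\exp(-c_\nu|\log\epsilon|^{\frac12+\nu})\le \cE_\epsilon\le C\exp(-c|\log\epsilon|^{\frac12}).
\end{equation}
A $T_3$ structure in linearized elasticity is studied in \cite{IKRTZ24}.

The strongest bounds known to us are those of Machill \cite[Theorems 1.1 and 1.2]{M26} for the Tartar square with an $L^p$ elastic energy. He removes the loss $\nu$: for $p\ge2$ he proves a lower bound of order $\exp(-C_{\rm low}|\log\epsilon|^{1/2})$ with $C_{\rm low}\le\max\{4.9730\sqrt p,\,3.2243\,p\}$. For $p\geq 1$ he proves an upper bound of the same form with any constant smaller than $\sqrt{2p\log2}$. These constants appear in an exponent, so for $p=2$ the lower bound is still about the fourth power of the upper bound. Two questions remain:
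\begin{itemize}
\item \textbf{The exponential rate.} What is the constant in front of $|\log\epsilon|^{1/2}$, and how does it depend on the wells and on $p$?
\item \textbf{The scaling law.} Can the minimal energy be identified up to a bounded factor?
\end{itemize}
We answer the first question for all $p\ge1$ and the second for all $p>1$.

\subsection{Formulation of the problem and the scaling law}

We call $\K=\{A_1,A_2,A_3\}\subset\R^{n\times3}$ a \emph{$T_3$ structure} if $A_i-A_j$ is injective for $i\ne j$ and there are matrices $S_i$ and numbers $\theta_i\in(0,1)$ such that, with cyclic indices,
\begin{equation}\label{eq:TN}
S_{i-1}=(1-\theta_i)A_i+\theta_iS_i,\qquad \ker(S_i-A_i)\neq\{0\}.
\end{equation}
We call $\K=\{A_1,\dots,A_4\}$ a \emph{Tartar square} if \eqref{eq:TN} holds with $S_1,\dots,S_4$ the consecutive vertices of a nondegenerate axis-parallel rectangle in the plane of diagonal $2\times2$ matrices. With $N\in\{3,4\}$ the number of wells, set
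\[
\theta:=(\theta_1\cdots\theta_N)^{1/N},\qquad \kappa:=\log\frac1\theta,\qquad
\cH:=\conv\{S_1,\dots,S_N\}\cup\bigcup_{i=1}^N[A_i,S_i].
\]
For \eqref{eq:wells} one has $S_1=\diag(0,\frac23,2)$, $S_2=\diag(\frac12,\frac23,1)$, $S_3=\diag(0,\frac13,1)$ and $\theta_i=\frac12$. The classical Tartar square $\{\pm\diag(1,3),\pm\diag(3,-1)\}$ also has $\theta_i=\frac12$. In both examples $\kappa=\log2$, and $\cH$ is the quasiconvex hull $\K^{qc}$ (see \cite{PS09,RT22}).

Let $\Omega\subset\R^d$ be a bounded open Lipschitz set, with $d=3$ if $N=3$ and $d=2$ if $N=4$. Let $\mathcal D_F$ be the set of matrix fields $u\in L^p_{loc}(\R^d)$ with $\di u=0$ (row-wise) in $\R^d$ and $u=F$ outside $\overline\Omega$. We study
\[
E_\epsilon(u,\chi):=\int_\Omega|u-\chi|^p\,dx+\epsilon\int_\Omega|\nabla\chi|,\qquad
\cE_\epsilon(\Omega;F):=\inf_{\chi\in BV(\Omega;\K)}\ \inf_{u\in\mathcal D_F}E_\epsilon(u,\chi).
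\]
The scaling function is
\[
f(\epsilon):=|\log\epsilon|^{\frac12}\exp\Big(-\sqrt{2p\kappa|\log\epsilon|}\Big).
\]

\begin{thm}\label{thm:T3}
Let $\K\subset\R^{n\times3}$ be a $T_3$ structure and let $p\in(1,\infty)$. There is $C=C(\K,p)>1$ with the following property. For every bounded Lipschitz domain $\Omega\subset\R^3$ and every $F\in\cH\setminus\K$ there is $\epsilon_0>0$ such that for $\epsilon\in(0,\epsilon_0)$
\begin{equation}\label{eq:main}
C^{-1}|\Omega|\dist(F,\K)\,f(\epsilon)\le\cE_\epsilon(\Omega;F)\le C|\Omega|\dist(F,\K)\,f(\epsilon).
\end{equation}
\end{thm}

In the setting of \eqref{eq:old} this gives
\[
\cE_\epsilon\sim|\log\epsilon|^{\frac12}\exp\Big(-2\sqrt{(\log2)|\log\epsilon|}\Big),
\]
which improves both inequalities there. The proof applies equally to the gradient problem.

\begin{thm}\label{thm:T4}
Let $\K$ be a Tartar square and let $p\in(1,\infty)$. Then the conclusion of Theorem \ref{thm:T3} holds for bounded Lipschitz domains $\Omega\subset\R^2$. It also holds if $\mathcal D_F$ is replaced by the set of gradients of maps $v\in W^{1,p}_{loc}(\R^2;\R^2)$ with $v(x)=Fx$ outside $\overline\Omega$.
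\end{thm}

\subsection{Quantitative rigidity and the endpoint $p=1$}

A \emph{diagonal configuration} is either a Tartar square or a $T_3$ structure of diagonal $3\times3$ matrices with $(S_i-A_i)e_i=0$, such as \eqref{eq:wells}. Every $T_3$ structure becomes diagonal after an affine change of variables. Let $E^{per}_\epsilon$ denote the energy $E_\epsilon$ with $\Omega$ replaced by $\T^d=\R^d/\Z^d$. All our lower bounds come from the following estimate.

\begin{prop}\label{prop:rigidity}
Let $\K$ be a diagonal configuration and let $p\in(1,\infty)$. There are $C,\epsilon_0>0$, depending only on $\K$ and $p$, such that for $\epsilon\in(0,\epsilon_0)$, all $\chi\in BV(\T^d;\K)$ and all divergence-free $u\in L^p(\T^d;\R^{d\times d})$
\[
\|\chi-\langle\chi\rangle\|_{L^2(\T^d)}^2\le \frac{C}{f(\epsilon)}\,E_\epsilon^{per}(u,\chi).
\]
For $p=1$ the same holds with $f(\epsilon)$ replaced by $\exp(-\sqrt{2\kappa|\log\epsilon|})$.
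\end{prop}

In \cite[Proposition 1.2]{RRT23} the right hand side is $\exp(c_\nu|\log\epsilon|^{1/2+\nu})(E^{per}_\epsilon)^{1/2}$. Here it is linear in the energy, and for $p>1$ the factor is optimal by \eqref{eq:main}. The restriction $p>1$ in Theorems \ref{thm:T3} and \ref{thm:T4} is necessary:

\begin{thm}\label{thm:L1}
Let $\K$ be a diagonal configuration, $p=1$ and $F\in\cH\setminus\K$. There is $C=C(\K,F)>1$ such that for all small $\epsilon>0$
\[
C^{-1}\exp\Big(-\sqrt{2\kappa|\log\epsilon|}\Big)\le\cE_\epsilon((0,1)^d;F)\le C|\log\epsilon|^{\frac14}\exp\Big(-\sqrt{2\kappa|\log\epsilon|}\Big).
\]
\end{thm}

We do not determine the exact prefactor for $p=1$.

Let us describe the proof of the lower bound, which does not use the Fourier bootstrap of \cite{RT22,RRT23,M26}. We smooth $\chi$ by the heat flow and measure, at each length scale, the volume that has not yet separated into pure phases. Consider a window of scales in which the elastic energy is negligible. Locally, the diagonal entry $\chi_{jj}$ is then almost independent of $x_j$, and this allows mass to move towards only one well. Hence at least a fraction $\theta$ of the mixed volume survives the window. A Bellman function turns this into an inequality whose iteration gives the exact rate. Averaging over the position of the windows gives the factor $|\log\epsilon|^{1/2}$.

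Several ingredients have a history. Martingales appear in this geometry in \cite{AH86} and, through Haar expansions, in \cite{M99}. Combining Bellman functions with the heat flow is a method from harmonic analysis, see \cite{PV02}. The products of positive parts with which we detect $\cH$ are of the kind used in \cite{S92,T93,PS09}. In the upper bound, the rate $\sqrt{2p\log 2}$ was reached up to an arbitrarily small loss in \cite{M26} by iterated branching. We remove this loss by using building blocks and coverings from convex integration, in the spirit of \cite{CT05,RZZ18}.

\subsection{Outline of the article}

Section \ref{sec:not} fixes the notation. Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and the lower bounds for diagonal configurations on the unit cube. In Appendix \ref{sec:app} we pass to general $T_3$ structures, to general domains and to gradients.

\section{Notation}\label{sec:not}

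Until the appendix, $\K$ is a diagonal configuration and $p\in[1,\infty)$.

\begin{itemize}
\item Unless stated otherwise, $c,C>0$ depend only on $\K$ and $p$, and $a\sim b$ means $ca\le b\le Ca$. We write $y^\pm=\max\{\pm y,0\}$ and $d_U=\dist(\cdot,U)$. The mean over $\T^d$ is $\langle\cdot\rangle$. Cubes are open and axis-parallel, and $\ell(Q)$ is the side length of $Q$.
\item We set $L:=|\log\epsilon|$ and $\mu:=\sqrt{2pL/\kappa}$. Thus
\begin{equation}\label{eq:mu}
L=\frac{\kappa\mu^2}{2p},\qquad \theta^\mu=\exp(-\sqrt{2p\kappa L}),\qquad f(\epsilon)\sim\mu\theta^\mu.
\end{equation}
\item Indices of wells are taken modulo $N$, and $[i]\in\{1,\dots,d\}$ is the residue of $i$ modulo $d$. We number the wells so that $B_i:=S_i-A_i$ satisfies $B_ie_{[i]}=0$.
\item The set $\cP:=\conv\{S_1,\dots,S_N\}$ is a nondegenerate triangle or rectangle (see Lemma \ref{lem:diag}). Its affine plane $\Pi$ contains $\K$. The segment $\Sigma_i:=[A_i,S_i]$ consists of the \emph{leg} $\cL_i:=[A_i,S_{i-1}]$ and the edge $[S_{i-1},S_i]$ of $\cP$. Iterating \eqref{eq:TN} shows that $\cH\subset\conv\K$.
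\item Let $g_i:\Pi\to\R$ be the affine function with $g_i=0$ on $\Sigma_i$ and $\max_{\cP}g_i=1$. The entry $X_{[i][i]}$ is constant on $\Sigma_i$ but not on $\Pi$. Hence \emph{$g_i(X)$ is an affine function of $X_{[i][i]}$ alone}. We have $\cP=\{g_i\ge0\text{ for all }i\}$ and
\begin{equation}\label{eq:sum}
g_1+g_2+g_3=1\quad\text{if }N=3,\qquad g_i+g_{i+2}=1\quad\text{if }N=4.
\end{equation}
\item On $\cL_i\setminus\{S_{i-1}\}$ one has $g_{i-1}<0$, $g_i=0$, $g_{i+1}>1$ and, if $N=4$, $g_{i+2}=1$. In particular the legs are pairwise disjoint and
\begin{equation}\label{eq:legs}
\cH\cap\{g_{i-1}<0\}=\cH\cap\{g_{i+1}>1\}=\cL_i\setminus\{S_{i-1}\},\qquad \cH\cap\{g_i=0\}=\Sigma_i.
\end{equation}
\end{itemize}

\section{The Upper Bound Construction}\label{sec:upper}

In this section $\Omega=(0,1)^d$. We build a laminate of order about $m$ with the following energy.

\begin{prop}\label{prop:upper}
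For $F\in\cH\setminus\K$ and all sufficiently large $m\in\N$,
\[
\cE_\epsilon(\Omega;F)\le C\big(1+m\,d_\K(F)\big)\theta^m+\epsilon\exp\Big(\frac{\kappa m^2}{2p}+Cm\Big).
\]
If $p=1$, the first term may be replaced by $C\sqrt m\,\theta^m$.
\end{prop}

Choose $m=\lfloor\mu-C'\rfloor$ with a large constant $C'$. Then $L\ge\kappa(m+C')^2/(2p)$, so the second term is at most $\theta^m$. Moreover $\theta^m\sim\theta^\mu$. By \eqref{eq:mu}, the proposition therefore gives the upper bound in \eqref{eq:main} on the unit cube and the upper bound in Theorem \ref{thm:L1}. Note that the surface energy may lose a constant factor in each generation. This is why a simple covering argument suffices.

\subsection{The building block}

We use the following fact about Whitney decompositions.
\begin{itemize}
\item[(W)] Let $U$ be open, of diameter at most $J\ell$, with boundary contained in $J$ hyperplanes. Then $U$ is, up to a null set, a disjoint union of cubes $Q'$ with $\sum\ell(Q')^{d-\alpha}\le C(d,J)\ell^{d-\alpha}$ for all $\alpha\in[0,\frac12]$.
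\end{itemize}
Indeed, scale to $\ell=1$ and take the maximal dyadic cubes in $U$. The parent of each of them meets $\p U$, so at most $C2^{k(d-1)}$ of them have side length $2^{-k}$.

For a fixed direction $e_j$ we write $\nabla'h:=\nabla h-(\p_jh)e_j$.

\begin{lem}\label{lem:block}
There are $\alpha\in(0,\frac12)$ and $C$, depending only on $d$, such that the following holds. Let $Q$ be a cube, $j\in\{1,\dots,d\}$, $\lambda\in(0,1)$ and $r^{-1}\in\N$. Then there are a Lipschitz function $h$ vanishing outside $Q$ and a partition $\cQ$ of $Q$ into countably many cubes, up to a null set, such that:
\begin{itemize}
\item[(i)] On each cube of $\cQ$ the gradient $\nabla h$ is constant. Either $\nabla h=-\lambda e_j$, or $\p_jh=1-\lambda$ and $|\nabla'h|\le r$. The cubes of the second type have total volume $\lambda|Q|$.
\item[(ii)] $\sum_{Q'\in\cQ}\ell(Q')^{d-\alpha}\le Cr^{-\alpha}\ell(Q)^{d-\alpha}$.
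\end{itemize}
\end{lem}

\begin{proof}
We may assume $j=1$ and $Q=(-\frac12,\frac12)^d$. Write $x=(x_1,x')$. The statement on the volume follows from the rest of (i), since $\int\p_1h=0$.

\emph{Step 1: The case $r=1$.} Let
\[
h_0(x):=-\sgn(x_1)\min\Big\{\lambda|x_1|,\ (1-\lambda)\big(\tfrac12-|x_1|-|x'|_\infty\big)^+\Big\}.
\]
This function vanishes outside the double pyramid $D:=\{|x_1|+|x'|_\infty<\frac12\}$, which has volume $1/d$. In $D$ it is piecewise affine, with gradients as in (i). Apply (W) to each affine piece in $D$ and to $Q\setminus\overline D$. The constants do not depend on $\lambda$. By H\"older's inequality the cubes in $Q\setminus\overline D$ satisfy
\[
\sum\ell(Q')^{d-\alpha}\le\Big(\sum\ell(Q')^d\Big)^{1-2\alpha}\Big(\sum\ell(Q')^{d-\frac12}\Big)^{2\alpha}\le\big(1-\tfrac1d\big)^{1-2\alpha}C^{2\alpha}=:\rho,
\]
and we fix $\alpha$ so small that $\rho<1$. Place a rescaled copy $\ell h_0((x-x_0)/\ell)$ in each of these cubes, and repeat indefinitely. The pyramids are disjoint and exhaust $Q$ up to a null set. The sum $h$ of all copies is Lipschitz and satisfies (i), and the sum in (ii) is at most $C\sum_k\rho^k$.

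\emph{Step 2: General $r$.} Fill $Q$ with $r^{-1}$ translates of $rh(x_1/r,x')$. A cube of side $\ell$ from Step 1 gives rise to $r^{-1}$ boxes, each of which splits into $r^{1-d}$ cubes of side $r\ell$. This multiplies the sum in (ii) by $r^{-\alpha}$.
\end{proof}

For any matrix $B$ and any Lipschitz function $h$, the field
\[
U_j[B,h]:=(\p_jh)B-(B\nabla h)\otimes e_j
\]
is divergence-free, because a row $b$ of $B$ contributes $b\cdot\nabla\p_jh-\p_j(b\cdot\nabla h)=0$. Suppose that a cube $Q$ carries the \emph{label} $X=\lambda Y+(1-\lambda)Y'$, where $Y,Y'\in\cH$ and $B:=Y-Y'$ satisfies $Be_j=0$. To \emph{split $Q$ with parameter $r$} means the following. We take $h$ and $\cQ$ from Lemma \ref{lem:block}, add $U_j[B,h]$ to the current field, and give each cube of $\cQ$ the label $X+(\p_jh)B\in\{Y,Y'\}$. The difference between the field and the label changes by at most $Cr$ in $Q$, and it does not change elsewhere.

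\subsection{Iteration}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
For $k=0,\dots,m$ let $r_k:=\lceil\theta^{-(m-k)/p}\rceil^{-1}$, so that $r_k^p\sim\theta^{m-k}$.

\emph{Step 1: The laminate.} We start from $u=F$ and the cube $\Omega$ with label $F$. If $F$ lies in the interior of $\cP$, we split it in the direction $B_1$ into two points of $\p\cP$. Now every label lies on some $\Sigma_i$. Unless it equals $S_i$, we split it into $A_i$ and $S_i$. Both operations use the parameter $r_0$. We call the result stage $0$, and we call a cube \emph{active} if its label is one of the $S_i$. In stage $0$ the active cubes have total volume at most $Cd_\K(F)$.

For $k=1,\dots,m$ we obtain stage $k$ by splitting every active cube according to \eqref{eq:TN}, with parameter $r_k$. A product of $k$ consecutive $\theta_i$ is comparable to $\theta^k$. Hence the active set $\Omega_k$ of stage $k$ satisfies $|\Omega_k|\le Cd_\K(F)\theta^k$.

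Let $u$ be the final field and $\tilde\chi$ the final label. In each stage the perturbations are uniformly bounded and live in disjoint cubes, so $u\in\mathcal D_F\cap L^\infty$. The $r_k$ grow geometrically. Therefore $|u-\tilde\chi|\le Cr_k$ at points that were last modified in stage $k$, and
\begin{equation}\label{eq:elastic}
\int_\Omega|u-\tilde\chi|^p\,dx\le Cr_0^p+C\sum_{k=1}^mr_k^p|\Omega_{k-1}|\le C\big(1+m\,d_\K(F)\big)\theta^m.
\end{equation}
By Lemma \ref{lem:block}(ii), the final partition satisfies
\begin{equation}\label{eq:count}
\sum\ell(Q)^{d-\alpha}\le C^{m}(r_0^2r_1\cdots r_m)^{-\alpha}\le\exp\Big(\alpha\frac{\kappa m^2}{2p}+Cm\Big).
\end{equation}

\emph{Step 2: The phase indicator.} Divide $\Omega$ into a grid of cubes of side $\delta$, with $\delta^{-1}\in\N$. Put $\chi=A_i$ on each grid cube that is contained in a cube of the final partition with label $A_i$. Put $\chi=A_1$ on all other grid cubes. Then $\int_\Omega|\nabla\chi|\le C/\delta$. If $\chi(x)\ne\tilde\chi(x)$, then $x\in\Omega_m$ or $x$ is within distance $\sqrt d\,\delta$ of the boundary of its cube in the final partition. Thus
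\[
|\{\chi\ne\tilde\chi\}|\le C\theta^m+C\sum\ell(Q)^d\min\Big\{1,\frac{\delta}{\ell(Q)}\Big\}\le C\theta^m+C\delta^\alpha\sum\ell(Q)^{d-\alpha}.
\]
By \eqref{eq:count}, this is at most $C\theta^m$ for some $\delta$ with $\delta^{-1}\le\exp(\frac{\kappa m^2}{2p}+Cm)$. Together with \eqref{eq:elastic} this proves the first claim.

\emph{Step 3: The improvement for $p=1$.} We now pass the errors on to the active cubes, where they partly cancel. The mechanism is related to the staircase laminates of \cite{CFM05}. We modify the stages $1\le k\le m':=m-\lceil\sqrt m\rceil$. Each active cube now also carries a constant matrix $M$ with zero diagonal, with $M=0$ in stage $0$.

Let $Q$ have label $S_{i-1}$ and carry $M$ with $|M|\le1$. Put $B=B_i$, $j=[i]$ and $\lambda=\theta_i$. We have $B_{ll}\ne0$ for $l\ne j$, as $g_{i\pm1}$ are not constant on $\Sigma_i$. Since $M_{jj}=0$, there is a vector $\nu\perp e_j$ with $B\nu=-Me_j/\lambda$ and $|\nu|\le C|M|$. Consider the volume-preserving shear $Tx:=x+(\nu\cdot x)e_j$. Decompose $T(Q)$ by (W), apply Lemma \ref{lem:block} with parameter $r_k$ in each cube, and let $h$ be the sum of the resulting functions. Decompose the preimages under $T$ of the resulting cubes by (W) again. This partition of $Q$ still satisfies Lemma \ref{lem:block}(ii), with a larger constant.

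We add $U:=U_j[B+M/\lambda,h\circ T]$ to the field. With derivatives of $h$ evaluated at $Tx$,
\[
\nabla(h\circ T)=(\p_jh)(e_j+\nu)+\nabla'h,\qquad (B+M/\lambda)(e_j+\nu)=M\nu/\lambda.
\]
Hence, up to a remainder bounded by $C|M|(|M|+r_k)$,
\[
S_{i-1}+M+U=\begin{cases}A_i&\text{where }\nabla h=-\lambda e_j,\\ S_i+M'&\text{elsewhere in }Q,\end{cases}
\qquad M':=\frac M\lambda-(B\nabla'h)\otimes e_j.
\]
The matrix $M'$ has zero diagonal, and we assign it to the new active cubes.

Fix an active cube $Q_0$ of stage $0$. Let $\pi_k\sim\theta^k$ be the fraction of $Q_0$ that is active in stage $k$, and let $M_k$ be the carried matrix, viewed as a function on $Q_0\cap\Omega_k$. The increment $\pi_kM_k-\pi_{k-1}M_{k-1}=-\pi_k(B\nabla'h)\otimes e_j$ is bounded by $C\pi_kr_k\le C\theta^m$. In particular $|M_k|\le Cm\theta^{m-k}$, which is at most $1$ for $k\le m'$ and large $m$. The increment has mean zero on $Q\cap\Omega_k$ for each active cube $Q$ of stage $k-1$, since $\int\nabla'h=0$ and $\nabla'h$ vanishes on the inactive part. Moreover, $\Omega_k$ occupies the same fraction of each such $Q\subset Q_0$. By induction, the mean of $|\pi_kM_k|^2$ over $Q_0\cap\Omega_k$ is at most $Ck\theta^{2m}$. The Cauchy--Schwarz inequality and summation over $Q_0$ give
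\[
\int_{\Omega_{m'}}|M_{m'}|\,dx\le C\sqrt m\,\theta^m.
\]
The remainders contribute at most $C\sum_{k\le m'}\theta^k(m\theta^{m-k})^2\le C\theta^m$ in $L^1$. The last $\lceil\sqrt m\rceil$ stages are carried out as in Step 1, and each costs at most $C\theta^m$. Thus $\int|u-\tilde\chi|\le C\sqrt m\,\theta^m$. Since \eqref{eq:count} still holds, Step 2 concludes the proof.
\end{proof}

\section{Proof of the Lower Bound}\label{sec:lower}

We first construct auxiliary functions on $\conv\K$ and prove an inequality for a single lamination step. We then estimate its error terms along the heat flow, and finally iterate it. Throughout,
\[
q:=p+3,\qquad \varphi(y):=\min\{y,y^{p+1}\}\quad(y\ge0).
\]

\subsection{Auxiliary functions on the convex hull}

\begin{lem}\label{lem:var}
Let $W$ be a $\K$-valued random variable with most likely value $A$. Then
\[
\EE|W-\EE W|^2\sim\PP(W\ne A)\sim d_\K(\EE W).
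\]
\end{lem}

\begin{proof}
The variance equals $\sum_{i<j}\PP(W=A_i)\PP(W=A_j)|A_i-A_j|^2$, which gives the first relation. Clearly $|\EE W-A|\le C\PP(W\ne A)$. By \eqref{eq:legs}, $A_i$ is the only well at which $g_{i-1}$ is negative. Hence, for every $i$,
\[
C|\EE W-A_i|\ge\EE g_{i-1}(W)-g_{i-1}(A_i)\ge c\,\PP(W\ne A_i)\ge c\,\PP(W\ne A).\qedhere
\]
\end{proof}

Set $a_i:=-g_i(A_{i+1})>0$ and $b_i:=g_{i+1}(A_i)>1$. By \eqref{eq:legs}, we have $g_i\ge-a_i$ and $g_{i+1}\le b_i$ on $\conv\K$.

\begin{lem}\label{lem:G}
The function $G:=\sum_{i=1}^Ng_i^-g_{i+1}^+$ vanishes on $\cH$, and $d_\cH^2\le CG\,d_\K$ on $\conv\K$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:legs}. Let $X\in\conv\K\setminus\cP$. Some $g_i(X)$ is negative, and by \eqref{eq:sum} not all are. So there is $i$ with $a:=-g_i(X)>0$ and $b:=g_{i+1}(X)\ge0$. The functions $(g_i,g_{i+1})$ are affine coordinates on $\Pi$ centred at $S_i$. The points with coordinates $(-a,0)$ and $(0,b)$ lie in $\cL_{i+1}$ and $\Sigma_i$, respectively. Thus $d_\cH(X)\le C\min\{a,b\}$. If $\max\{a,b\}$ is below a small constant, then $d_\K(X)\ge c$ and $d_\cH(X)^2\le Cab$. Otherwise $d_\cH(X)\le Cab$, and we use $d_\cH\le d_\K$.
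\end{proof}

The next function measures the volume that is still mixed. Its weights are chosen so that each splitting in \eqref{eq:TN} multiplies its mean by exactly $\theta$.

\begin{lem}[Bellman function]\label{lem:Phi}
There are a Lipschitz function $\Phi:\conv\K\to[0,\infty)$, affine functions $\Lambda_1,\dots,\Lambda_N$ on $\Pi$ and $\gamma>0$ such that:
\begin{itemize}
\item[(a)] $\Phi\le Cd_\K$ and $d_\K\le C(\Phi+d_\cH)$.
\item[(b)] $\theta\Phi\le\Lambda_i\le\Phi$ on $\cH\cap\{|g_i|\le\gamma\}$.
\item[(c)] If $W$ is a $\conv\K$-valued random variable with $\EE d_\cP(W)\le\gamma$, then $\EE\Phi(W)\ge\theta\Phi(\EE W)$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: Construction.} Since $\theta_1\cdots\theta_N=\theta^N$, there are $c_i>0$ with $\theta_ic_i=\theta c_{i-1}$ for all $i$. Let $c_*:=\min_ic_i$ and
\[
\Lambda_i:=c_i\Big(1+\frac{g_i}{a_i}-\frac{g_{i+1}}{b_i}\Big).
\]
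This function vanishes at $A_i$ and $A_{i+1}$ and is positive at the other wells, so $\Lambda_i\ge0$ on $\conv\K$. Moreover $\Lambda_i(S_i)=c_i$ and, by \eqref{eq:TN}, $\Lambda_i(S_{i-1})=\theta c_{i-1}$. Thus $\theta^{-1}\Lambda_{i+1}-\Lambda_i$ vanishes at $A_{i+1}$ and at $S_i$, which implies
\begin{equation}\label{eq:beta}
\theta^{-1}\Lambda_{i+1}=\Lambda_i+\beta_ig_{i+1}
\end{equation}
for some $\beta_i\in\R$. Evaluating at $A_{i+2}$, where $\Lambda_{i+1}=0$, $\Lambda_i>0$ and $g_{i+1}<0$, shows $\beta_i>0$.

The largest convex function on $\cP$ with values $c_i$ at $S_i$ is affine on each edge. It is a maximum of finitely many affine functions. Let $\Gamma:\Pi\to[c_*,\infty)$ be the maximum of these affine functions and $c_*$.

For small $\eta>0$ let $\zeta_i:\Pi\to[0,1]$ be Lipschitz, equal to $1$ on $\{d_{\cL_i}\le\eta\}$ and supported in $\{d_{\cL_i}\le2\eta\}$. These supports are disjoint. Put $\zeta:=1-\sum_i\zeta_i$ and
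\[
\Phi:=\zeta\,\Gamma+\theta^{-1}\sum_{i=1}^N\zeta_i\Lambda_i.
\]
As $\eta\to0$, the set $\cP\cap\supp\zeta_i$ shrinks to $S_{i-1}$, where $\theta^{-1}\Lambda_i=\Gamma$. So for small $\eta$
\begin{equation}\label{eq:close}
|\Phi-\Gamma|\le\tfrac14(1-\theta)c_*\quad\text{on }\cP.
\end{equation}

\emph{Step 2: Proof of (b).} By \eqref{eq:legs} and compactness, it suffices to show $\Lambda_i\le\Phi\le\theta^{-1}\Lambda_i$ on $\cH$ near each point $X\in\Sigma_i$. For small $\eta$, only the supports of $\zeta_i$, $\zeta_{i+1}$ and $\zeta$ meet $\Sigma_i$. We check the two inequalities for each function that enters the convex combination $\Phi$ near $X$.
\begin{itemize}
\item For $\theta^{-1}\Lambda_i$ they hold because $\Lambda_i\ge0$.
\item On $\cH$ we have $0\le\beta_ig_{i+1}\le(\theta^{-1}-1)\Lambda_i$ in a fixed neighbourhood of $S_i$, by \eqref{eq:legs} and $g_{i+1}(S_i)=0$. For small $\eta$ this neighbourhood contains $\Sigma_i\cap\supp\zeta_{i+1}$. By \eqref{eq:beta}, this settles the case of $\theta^{-1}\Lambda_{i+1}$.
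\item If $X\in\supp\zeta$, then $X$ lies strictly between $S_{i-1}$ and $S_i$. Comparing the values at these two points gives $\Lambda_i(X)<\Gamma(X)<\theta^{-1}\Lambda_i(X)$, and this persists near $X$.
\end{itemize}
We now fix $\eta$.

\emph{Step 3: Proof of (a) and (c).} We have $\Phi=\theta^{-1}\Lambda_i$ on $\cL_i$ and $\Phi\ge c_*/2$ on $\cP$. Hence $\Phi\sim d_\K$ on $\cH$, and (a) follows by Lipschitz continuity. By \eqref{eq:close}, $|\Phi-\Gamma|\le\frac14(1-\theta)c_*+Cd_\cP$ on $\conv\K$. Jensen's inequality for $\Gamma$ and $d_\cP$ gives
\[
\EE\Phi(W)-\theta\Phi(\EE W)\ge(1-\theta)\Gamma(\EE W)-\tfrac12(1-\theta)c_*-C\,\EE d_\cP(W).
\]
Since $\Gamma\ge c_*$, this proves (c) after decreasing $\gamma$.
\end{proof}

\subsection{The inequality for a single step}

Let $Z=(Z_1,\dots,Z_d)$ and $Z'$ be independent standard Gaussian vectors. Let $Z^{(j)}$ be the vector $Z$ with $Z_j$ replaced by $Z'_j$.

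\begin{lem}\label{lem:step}
Let $w:\R^d\to\conv\K$ be measurable, $W:=w(Z)$ and
\[
\rho:=\sum_{j=1}^d\EE\big|w_{jj}(Z)-w_{jj}(Z^{(j)})\big|^q.
\]
Then
\[
\theta\Phi(\EE W)\le\EE\Phi(W)+C\big(\rho+\EE d_\cH(W)+d_\cH(\EE W)\big).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:Phi}(c) we may assume $\EE d_\cP(W)>\gamma$. We have $d_\cP\le C\sum_ig_i^-$, and the $g_i$ are bounded on $\conv\K$. Hence there are an index $i$ and a constant $\gamma'=\gamma'(\K)>0$ such that the event
\[
\mathcal G:=\{g_{i-1}(W)\le-\gamma'\}
\]
has probability at least $\gamma'$.

\emph{Step 1: Concentration near $\Sigma_i$.} We claim that
\begin{equation}\label{eq:line}
\EE|g_i(W)|^q\le C\big(\rho+\EE d_\cH(W)\big).
\end{equation}
Replace the coordinates of $Z$ by those of $Z'$ one at a time, in the order $j_1,\dots,j_d$. This order is $[i-1],[i+1],[i]$ if $d=3$, and $[i-1],[i]$ if $d=2$. Let $W^0=W,W^1,\dots,W^d=w(Z')$ be the corresponding values of $w$, and set
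\[
\Theta:=\sum_{k=1}^d\Big(|W^k_{j_kj_k}-W^{k-1}_{j_kj_k}|+d_\cH(W^k)\Big).
\]
The pair $(W^{k-1},W^k)$ has the law of $(w(Z),w(Z^{(j_k)}))$, and $d_\cH$ is bounded on $\conv\K$. Thus $\EE\Theta^q\le C(\rho+\EE d_\cH(W))$.

We show that $|g_i(W^d)|\le C\Theta$ on $\mathcal G$. As $g_i$ is bounded, we may assume that $\Theta$ is much smaller than $\gamma'$. Let $Y^k$ be a point of $\cH$ nearest to $W^k$. Since $g_{i-1}$ depends only on the entry $j_1j_1$, we have $g_{i-1}(Y^1)\le-\gamma'+C\Theta\le-\gamma'/2$. By \eqref{eq:legs}, $Y^1\in\cL_i$. If $d=3$, then $g_{i+1}(Y^1)\ge1+\gamma'/2$ by \eqref{eq:sum}. Since $g_{i+1}$ depends only on the entry $j_2j_2$, it follows that $g_{i+1}(Y^2)>1$, and so $Y^2\in\cL_i$. In both dimensions $g_i(Y^{d-1})=0$. Since $g_i$ depends only on the entry $j_dj_d$, we get $|g_i(W^d)|\le C\Theta$.

Now $W^d$ is independent of $\mathcal G$ and has the law of $W$. Hence $\gamma'\,\EE|g_i(W)|^q\le C\,\EE\Theta^q$, which is \eqref{eq:line}.

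\emph{Step 2: Conclusion.} On $\conv\K$ we have
\[
\max\{\theta\Phi-\Lambda_i,\ \Lambda_i-\Phi\}\le C(|g_i|^q+d_\cH).
\]
On $\cH$ this follows from Lemma \ref{lem:Phi}(b) and boundedness, and it extends to $\conv\K$ by Lipschitz continuity. Apply the first bound at $\EE W$ and the second at $W$. Since $\Lambda_i(\EE W)=\EE\Lambda_i(W)$ and $|g_i(\EE W)|^q\le\EE|g_i(W)|^q$, the lemma follows from \eqref{eq:line}.
\end{proof}

\subsection{Estimates along the heat flow}

Fix $u$ and $\chi$ as in Proposition \ref{prop:rigidity}. Put $E:=E^{per}_\epsilon(u,\chi)$ and $\sigma:=\chi-u$, and let $\sigma^j$ be the $j$-th row of $\sigma$. As $\chi$ is diagonal and $\di u=0$,
\begin{equation}\label{eq:pde}
\p_j\chi_{jj}=\di\sigma^j\quad(j=1,\dots,d),\qquad\int|\sigma|^p\le E.
\end{equation}
Spatial integrals and norms are over $\T^d$. For a function $v$ we write $v_t(x):=\EE v(x+\sqrt tZ)$, so that $\p_tv_t=\frac12\Delta v_t$. Define
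\[
V(t):=\|\chi\|_{2}^2-\|\chi_t\|_{2}^2=\int\EE|\chi(x+\sqrt tZ)-\chi_t(x)|^2\,dx,\qquad\Psi(t):=\int\Phi(\chi_t).
\]
The function $V$ is nondecreasing. By Lemmas \ref{lem:var} and \ref{lem:Phi}(a),
\begin{equation}\label{eq:V}
V(t)\sim\int d_\K(\chi_t),\qquad\Psi(t)\le CV(t).
\end{equation}
At the two ends of the range of scales we have
\begin{equation}\label{eq:ends}
\|\chi-\langle\chi\rangle\|_2^2\le CV(1),\qquad V(\epsilon^2)\le\EE\|\chi(\cdot+\epsilon Z)-\chi\|_2^2\le C\epsilon\int|\nabla\chi|\le CE.
\end{equation}
The first bound follows from Parseval's identity. The second uses that $\chi$ is bounded and in $BV$.

The next two lemmas control the error terms in Lemma \ref{lem:step}.

\begin{lem}[Distance to the hull]\label{lem:hull}
If $L\ge1$ and $0<t\le\epsilon^{-1}$, then
\[
\int d_\cH(\chi_t)\le C\big(L^{-1}V(t)+L^{3p}E\big).
\]
\end{lem}

\begin{proof}
For $t\le\epsilon^2$ this follows from $d_\cH\le d_\K$, \eqref{eq:V} and \eqref{eq:ends}. Let $t>\epsilon^2$. Fix $i$ and put $a:=g_i(\chi_s)$ and $b:=g_{i+1}(\chi_s)$. Both solve the heat equation in $s$. The function $\phi(y):=\frac12(y+\sqrt{y^2+\delta^2})$ is positive and convex, with $0\le\phi'\le1$. Integration by parts gives
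\begin{align*}
\frac d{ds}\int\phi(-a)\phi(b)&=-\frac12\int\Big(\phi''(-a)\phi(b)|\nabla a|^2+\phi(-a)\phi''(b)|\nabla b|^2\Big)+\int\phi'(-a)\phi'(b)\nabla a\cdot\nabla b\\
&\le\int(\nabla a\cdot\nabla b)^+.
\end{align*}
By \eqref{eq:pde}, $|\p_{[l]}\,g_l(\chi_s)|\le C|\nabla\sigma_s|$ for every $l$. Hence $\p_ja\,\p_jb\le C|\nabla\chi_s||\nabla\sigma_s|$ for $j=[i]$ and $j=[i+1]$. If $d=3$, the same bound holds for $j=[i+2]$, because \eqref{eq:sum} gives
\[
\p_ja\,\p_jb\le\tfrac14(\p_ja+\p_jb)^2=\tfrac14\big(\p_j\,g_{i+2}(\chi_s)\big)^2.
\]
We integrate in $s$, let $\delta\to0$ and sum over $i$. Since $G\le Cd_\K$, the term at $s=\epsilon^2$ is at most $CE$. Thus
\[
\int G(\chi_t)\le CE+C\int_{\epsilon^2}^t\|\nabla\chi_s\|_{p'}\|\nabla\sigma_s\|_p\,ds,
\]
where $p'\in(1,\infty]$ is the dual exponent.

We have $\|\nabla\sigma_s\|_p\le Cs^{-1/2}E^{1/p}$. Next, $\sqrt s\,\p_l\chi_s(x)=\EE[Z_l(\chi(x+\sqrt sZ)-A)]$ for every constant matrix $A$. Take for $A$ the most likely value of $\chi(x+\sqrt sZ)$. H\"older's inequality and Lemma \ref{lem:var} give $\sqrt s|\nabla\chi_s|\le Cd_\K(\chi_s)^{1/p'}$. So $\|\nabla\chi_s\|_{p'}\le Cs^{-1/2}V(t)^{1/p'}$ for $s\le t$. As $\log(t/\epsilon^2)\le3L$, Young's inequality yields
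\[
\int G(\chi_t)\le CE+CL\,V(t)^{1/p'}E^{1/p}\le C\big(L^{-2}V(t)+L^{3p-2}E\big).
\]
Finally, $d_\cH\le C(L^{-1}d_\K+LG)$ by Lemma \ref{lem:G}.
\end{proof}

For $s>0$ and $R\ge1$ we set
\[
D(s,R):=\sum_{j=1}^d\EE\Big\|(\chi_s)_{jj}\big(\cdot+\sqrt{(R^2-1)s}\,(Z_j'-Z_j)e_j\big)-(\chi_s)_{jj}\Big\|_q^q.
\]
The following bound is integrated over all scales $s$, with no logarithmic loss. This is what produces the sharp prefactor.

\begin{lem}[Directional increments]\label{lem:incr}
For every $R\ge1$,
\[
\int_0^\infty D(s,R)\frac{ds}s\le C\int\varphi(R|\sigma|).
\]
\end{lem}

\begin{proof}
Fix $j$ and put $v:=\chi_{jj}$. For $\lambda\ge1$ let $\nabla_\lambda$ be the gradient with $\p_j$ replaced by $\lambda\p_j$. Let $\Delta_\lambda:=\nabla_\lambda\cdot\nabla_\lambda$ and $P^\lambda_s:=\exp(\frac s2\Delta_\lambda)$.

\emph{Step 1: A Carleson type estimate.} We show that, uniformly in $\lambda\ge1$,
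\begin{equation}\label{eq:carleson}
\int_0^\infty\|\lambda\sqrt s\,\p_jP_s^\lambda v\|_q^q\frac{ds}s\le C\int\varphi(\lambda|\sigma|).
\end{equation}
This is a variant of the classical Carleson measure estimate for bounded functions, and we give a direct proof. Let
\[
a:=P_s^\lambda v,\qquad b:=P^\lambda_{2s}(\lambda|\sigma|),\qquad \psi(y):=\Big(\frac y{1+y}\Big)^{p+1}.
\]
By scaling, the Gaussian kernel $k_s$ of $P^\lambda_s$ satisfies $\sqrt s|\nabla k_s|\le\sqrt s|\nabla_\lambda k_s|\le C(d)k_{2s}$. The boundedness of $v$ gives $\lambda\sqrt s|\p_ja|\le C$, and \eqref{eq:pde} gives $\lambda\sqrt s|\p_ja|\le Cb$. As $q=p+3$,
\begin{equation}\label{eq:pointwise}
|\lambda\sqrt s\,\p_ja|^q\le Cs\,\psi(b)|\nabla_\lambda a|^2.
\end{equation}
Define $\omega$ by $\omega(0)=\omega'(0)=0$ and $\omega''(y)=y^{p-1}(1+y)^{-p-2}$. A direct computation shows
\[
(\psi')^2/\psi+|\psi''|\le C\omega'',\qquad 0\le\psi,\omega\le C\varphi.
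\]
We have $\p_sa=\frac12\Delta_\lambda a$ and $\p_sb=\Delta_\lambda b$. Since $|a|\le C$, for a sufficiently large constant $C_1$
\begin{align*}
-\frac d{ds}\int\big(a^2\psi(b)+C_1\omega(b)\big)
&=\int\Big(\psi(b)|\nabla_\lambda a|^2+3a\psi'(b)\nabla_\lambda a\cdot\nabla_\lambda b\\
&\qquad\qquad+\big(a^2\psi''(b)+C_1\omega''(b)\big)|\nabla_\lambda b|^2\Big)\\
&\ge\frac12\int\psi(b)|\nabla_\lambda a|^2.
\end{align*}
The differentiated integral is nonnegative and at most $C\int\varphi(b)$. As $\varphi$ is Lipschitz, $\int\varphi(b)\to\int\varphi(\lambda|\sigma|)$ for $s\to0$. Integrating in $s$ and using \eqref{eq:pointwise} proves \eqref{eq:carleson}.

\emph{Step 2: From derivatives to increments.} Let $H_\tau:=\exp(\frac\tau2\p_j^2)$ and let $w$ be smooth. Then
\[
w-H_{2t}w=-\int_0^t\p_j^2H_{2\tau}w\,d\tau,\qquad\|\p_j^2H_{2\tau}w\|_q\le\tau^{-1/2}\|\p_jH_\tau w\|_q,
\]
and $\|\p_jH_\tau w\|_q$ is nonincreasing in $\tau$. Therefore, for $h\in\R$,
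\[
\|w(\cdot+he_j)-w\|_q\le2\|w-H_{2t}w\|_q+|h|\,\|\p_jH_{2t}w\|_q\le\Big(2+\frac{|h|}{\sqrt t}\Big)\int_0^t\|\p_jH_\tau w\|_q\frac{d\tau}{\sqrt\tau}.
\]
We take $w=v_s$ and $t=R^2s$, and substitute $\tau=y^2s$. Then $H_\tau w=P_s^{\lambda(y)}v$ with $\lambda(y):=\sqrt{1+y^2}\le2R$. Thus the $j$-th summand $D_j$ of $D$ satisfies
\[
D_j(s,R)^{1/q}\le C\int_0^R\|\sqrt s\,\p_jP_s^{\lambda(y)}v\|_q\,dy.
\]
For $\lambda\le2R$ we have $\varphi(\lambda|\sigma|)\le C\frac\lambda R\varphi(R|\sigma|)$. Minkowski's inequality and \eqref{eq:carleson} now give
\[
\Big(\int_0^\infty D_j(s,R)\frac{ds}s\Big)^{1/q}\le C\Big(\int\varphi(R|\sigma|)\Big)^{1/q}R^{-1/q}\int_0^R\lambda(y)^{\frac1q-1}\,dy.
\]
Since $\lambda(y)\ge y$, the last integral is at most $qR^{1/q}$.
\end{proof}

\subsection{Combining the estimates}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}]
Throughout, $\epsilon$ is small in terms of $\K$ and $p$.

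\emph{Step 1: The recursion.} By \eqref{eq:V} and Lemmas \ref{lem:Phi}(a) and \ref{lem:hull}, we have $V(t)\le C(\Psi(t)+L^{-1}V(t)+L^{3p}E)$ for $t\le\epsilon^{-1}$. Absorbing the middle term gives
\begin{equation}\label{eq:VPsi}
V(t)\le C\big(\Psi(t)+L^{3p}E\big)\qquad\text{for }t\le\epsilon^{-1}.
\end{equation}
Let $t=R^2s\le\epsilon^{-1}$ with $R\ge1$. For each $x$ apply Lemma \ref{lem:step} to $w(z)=\chi_s(x+\sqrt{t-s}\,z)$, for which $\EE W=\chi_t(x)$. Integration in $x$ yields
\[
\theta\Psi(t)\le\Psi(s)+CD(s,R)+C\int\big(d_\cH(\chi_s)+d_\cH(\chi_t)\big).
\]
By Lemma \ref{lem:hull}, $V(s)\le V(t)$ and \eqref{eq:VPsi}, we arrive at
\begin{equation}\label{eq:recursion}
\theta\Big(1-\frac CL\Big)\Psi(R^2s)\le\Psi(s)+CD(s,R)+CL^{3p}E.
\end{equation}

\emph{Step 2: Choice of the scales.} Let $m:=\lfloor\mu-\sqrt\mu\rfloor$ and $\beta:=5+2p/\kappa$. For a shift $\tau\in(0,\mu)$ define
\[
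R_k:=\theta^{-(\mu+\beta-k)/p},\qquad t_0:=e^\tau,\qquad t_k:=R_k^{-2}t_{k-1}\qquad(k=1,\dots,m).
\]
Then $R_k\ge1$ and $1\le t_0\le\epsilon^{-1}$. Since $m\ge\mu/2$ and $(\mu-m)^2\le4\mu$, \eqref{eq:mu} gives
\[
\sum_{k=1}^m\log R_k=L+\frac\kappa p\Big(\big(\beta-\tfrac12\big)m-\tfrac12(\mu-m)^2\Big)\ge L+\mu.
\]
Hence $t_m\le\epsilon^2$, and $\Psi(t_m)\le CE$ by \eqref{eq:V} and \eqref{eq:ends}. As $m\le C\sqrt L$, we also have $(1-C/L)^{-m}\le2$. We iterate \eqref{eq:recursion} and use \eqref{eq:ends} and \eqref{eq:VPsi} at $t_0$. This gives
\begin{equation}\label{eq:iterated}
\|\chi-\langle\chi\rangle\|_2^2\le C\theta^{-m}L^{3p}E+C\sum_{k=1}^m\theta^{-k}D(t_k,R_k).
\end{equation}
In the first term, $\theta^{-m}L^{3p}\le\theta^{-\mu}\theta^{\sqrt\mu}L^{3p}\le C(\mu\theta^\mu)^{-1}$.

\emph{Step 3: Averaging over the shift.} We have $dt_k/t_k=d\tau$ and $\theta^{-k}=\theta^{-\mu-\beta}R_k^{-p}$. By Lemma \ref{lem:incr},
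\begin{align*}
\frac1\mu\int_0^\mu\sum_{k=1}^m\theta^{-k}D(t_k,R_k)\,d\tau
&\le\frac C{\mu\theta^\mu}\sum_{k=1}^mR_k^{-p}\int\varphi(R_k|\sigma|)\\
&=\frac C{\mu\theta^\mu}\int_{\{\sigma\neq0\}}|\sigma|^p\sum_{k=1}^m\min\big\{(R_k|\sigma|)^{1-p},\,R_k|\sigma|\big\}.
\end{align*}
The $R_k$ form a geometric sequence with ratio $\theta^{1/p}$. So the last sum is bounded by a constant if $p>1$. If $p=1$, it is bounded by $m\le\mu$. Averaging \eqref{eq:iterated} over $\tau$ therefore bounds its left hand side by $C(\mu\theta^\mu)^{-1}E$ for $p>1$, and by $C\theta^{-\mu}E$ for $p=1$. By \eqref{eq:mu}, this is the claim.
\end{proof}

\begin{proof}[Proof of the lower bounds on the unit cube]
Let $\Omega=(0,1)^d$, $u\in\mathcal D_F$ and $\chi\in BV(\Omega;\K)$. We pass to the torus as in \cite{RRT23}. The field $u-F$ is divergence-free and compactly supported, so it has integral zero. The sum of its integer translates is divergence-free. Hence the periodic extension of $u|_\Omega$ is divergence-free and has mean $F$. Extending $\chi$ periodically as well, we obtain
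\[
E:=E^{per}_\epsilon(u,\chi)\le E_\epsilon(u,\chi)+C\epsilon,\qquad|\langle\chi\rangle-F|\le E^{1/p}.
\]
If $E^{1/p}\ge d_\K(F)/2$, the lower bounds are trivial for small $\epsilon$. Otherwise Lemma \ref{lem:var} gives
\[
\|\chi-\langle\chi\rangle\|_2^2\ge c\,d_\K(\langle\chi\rangle)\ge c\,d_\K(F).
\]
By Proposition \ref{prop:rigidity}, $E\ge c\,d_\K(F)f(\epsilon)$ if $p>1$, and $E\ge c\,d_\K(F)\theta^\mu$ if $p=1$. The term $C\epsilon=o(\theta^\mu)$ can be absorbed.
\end{proof}

Together with Section \ref{sec:upper}, this proves Theorem \ref{thm:L1}, and it proves \eqref{eq:main} for diagonal configurations on the unit cube. The same argument gives these bounds for periodic fields with mean $F$, which is the setting of \cite{M26}.

\appendix

\section{General wells, general domains and gradients}\label{sec:app}

Normal forms for three divergence-free states are well known, see \cite{PP04,PS09}. We include the argument in the form that we need.

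\begin{lem}\label{lem:diag}
Let $\K\subset\R^{n\times3}$ be a $T_3$ structure. Then $S_1,S_2,S_3$ span an affine plane that contains $\K$. Moreover, there are an injective $M\in\R^{n\times3}$, an invertible $\Xi\in\R^{3\times3}$ and a diagonal configuration $\tilde\K$ with the same $\theta_i$ such that $Y\mapsto A_1+MY\Xi^{-1}$ maps $\tilde A_i$ to $A_i$ and $\tilde S_i$ to $S_i$.
\end{lem}

\begin{proof}
Let $B_i=S_i-A_i$. By \eqref{eq:TN}, $A_{i+1}-A_i=B_i-\theta_{i+1}B_{i+1}$. If $B_i$ and $B_{i+1}$ were linearly dependent, they would have a common nonzero kernel vector, and $A_{i+1}-A_i$ would not be injective. So the $B_i$ are pairwise independent. Since $S_i-S_{i-1}=(1-\theta_i)B_i$, the first claim follows.

Let $\Pi_0$ be the two-dimensional span of the $B_i$, and let $M_0:=A_2-A_1\in\Pi_0$. As $M_0$ is injective, it is not parallel to any $B_i$. Let $l_i$ be the linear form on $\Pi_0$ with $l_i(B_i)=0$ and $l_i(M_0)=1$. These three forms are distinct. For $0\ne\xi_i\in\ker B_i$ we have $X\xi_i=l_i(X)M_0\xi_i$ for all $X\in\Pi_0$. Choose $X$ such that the $l_i(X)$ are distinct, and let $M_0^+$ be a left inverse of $M_0$. The $\xi_i$ are eigenvectors of $M_0^+X$ with distinct eigenvalues, so $\Xi:=(\xi_1|\xi_2|\xi_3)$ is invertible. With $M:=M_0\Xi$ we get
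\[
X=M\diag\big(l_1(X),l_2(X),l_3(X)\big)\,\Xi^{-1}\qquad\text{for all }X\in\Pi_0.
\]
Applying this to $A_i-A_1$ and $S_i-A_1$ defines $\tilde A_i$ and $\tilde S_i$, and $l_i(B_i)=0$ gives $(\tilde S_i-\tilde A_i)e_i=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:T3} and \ref{thm:T4}]
In Steps 1 and 2, $\K$ is a diagonal configuration. We use the scaling relation
\[
\cE_\epsilon(x_0+\ell\Omega;F)=\ell^d\cE_{\epsilon/\ell}(\Omega;F).
\]
Competitors on finitely many disjoint Lipschitz sets can be glued by adding the fields $u-F$. The extra surface energy is at most $C\epsilon$ times the sum of the perimeters.

\emph{Step 1: Upper bound for general $\Omega$.} Let $\ell:=\theta^\mu$. Then $\ell$ and $\epsilon/\ell$ are $o(f(\epsilon))$. Also $f(\epsilon/\ell)\le Cf(\epsilon)$, because $|\log(\epsilon/\ell)|=L-\sqrt{2p\kappa L}$. Use the rescaled construction of Section \ref{sec:upper} in every cube of a grid of size $\ell$ that is contained in $\Omega$. Put $u=F$ and $\chi=A_1$ in the remaining boundary layer. For every bounded open Lipschitz set $\Omega$ this gives
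\[
\cE_\epsilon(\Omega;F)\le C|\Omega|d_\K(F)f(\epsilon/\ell)+C(\K,p,\Omega)(\ell+\epsilon/\ell)\le C|\Omega|d_\K(F)f(\epsilon)
\]
for small $\epsilon$.

\emph{Step 2: Lower bound for general $\Omega$.} Let $\eta>0$. By Vitali's covering theorem there are finitely many disjoint sets $x_k+\ell_k\overline\Omega$ in $(0,1)^d$ whose complement $U$ in this cube has measure at most $\eta$. Let $\ell_*:=\min_k\ell_k$. We glue competitors and use that $\cE_\epsilon$ is nondecreasing in $\epsilon$:
\[
\cE_{\ell_*\epsilon}((0,1)^d;F)\le\sum_k\ell_k^d\,\cE_\epsilon(\Omega;F)+\cE_{\ell_*\epsilon}(U;F)+O(\epsilon).
\]
Here $\sum_k\ell_k^d\le|\Omega|^{-1}$, and $f(\ell_*\epsilon)/f(\epsilon)\to1$ as $\epsilon\to0$. The lower bound on the cube and Step 1 for $U$ yield
\[
c\,d_\K(F)\le\liminf_{\epsilon\to0}\frac{\cE_\epsilon(\Omega;F)}{|\Omega|f(\epsilon)}+C\eta\,d_\K(F).
\]
Letting $\eta\to0$ proves \eqref{eq:main} for diagonal configurations.

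\emph{Step 3: General $T_3$ structures.} Take $M$, $\Xi$ and $\tilde\K$ from Lemma \ref{lem:diag}, and a left inverse $M^+$ of $M$. The two transformations
\[
\tilde u(y):=M^+\big(u(\Xi^{-T}y)-A_1\big)\Xi,\qquad u(x):=A_1+M\tilde u(\Xi^Tx)\Xi^{-1}
\]
preserve the constraint $\di u=0$. Applied also to $\chi$ and $F$, they take competitors for $(\K,\Omega)$ to competitors for $(\tilde\K,\Xi^T\Omega)$ and conversely. Each increases the energy by at most a factor $C(\K,p)$. This proves Theorem \ref{thm:T3}.

\emph{Step 4: Gradients.} On $\R^{2\times2}$ the map $\cof$ is a linear isometry. It takes Tartar squares to Tartar squares with the same $\theta_i$, and it exchanges curl-free and divergence-free fields. This gives the lower bound for gradients. For the upper bound, apply Step 1 to $\cof\K$ and $\cof F$. The resulting field $u-\cof F$ is a finite sum of bounded divergence-free fields, each supported in a closed square in $\overline\Omega$. The complement of a square is connected, so each of these fields equals $\cof\nabla w$ for a Lipschitz map $w$ that vanishes outside its square. Adding these maps to $Fx$ gives an admissible $v$ with the same energy. This proves Theorem \ref{thm:T4}.
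\end{proof}

\end{document}
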